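\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\rdown}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\title{Quasi-$F$-regularity implies klt, via Serre vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

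\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kawakami, Takamatsu, Tanaka, Witaszek, Yobuko and Yoshikawa that a quasi-$F$-regular pair with $\Q$-Cartier log canonical divisor is klt. Serre vanishing takes the place of their theory of quasi-test ideals.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A theorem of Hara and Watanabe \cite{HW02} links Frobenius splittings to the minimal model program: a $\Q$-Gorenstein normal singularity is klt if it is strongly $F$-regular, and log canonical if it is $F$-pure. Yobuko \cite{Yob19} used Witt vectors to weaken the notion of an $F$-splitting, and Tanaka, Witaszek and Yobuko \cite{TWY} defined the corresponding weakening of strong $F$-regularity, called \emph{quasi-$F$-regularity}. The main theorem of \cite{KTTWYY} says that this weaker condition still implies klt. The purpose of this article is to prove that theorem directly from the definition.

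\begin{theoremA}[Theorem \ref{t-klt}; {\cite[Theorems A and 5.9]{KTTWYY}}]\label{intro-klt}
Let $X$ be the spectrum of an $F$-finite normal Noetherian domain of characteristic $p>0$, and let $\Delta \geq 0$ be a $\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier. Then quasi-$F$-regularity of $(X,\Delta)$ implies that $(X,\Delta)$ is klt.
\end{theoremA}

We deduce it from the following bound for relatively ample divisors on a birational model.

\begin{theoremA}[Theorem \ref{t-key}]\label{intro-key}
With $X$ as above, let $\pi \colon Y \to X$ be a projective birational morphism from an integral normal scheme, and let $L$ be a $\pi$-ample $\Q$-Cartier $\Q$-divisor. There is an integer $e_0$, depending only on $\pi$ and $L$, with the following property. If a pair $(X,B)$ is quasi-$F^e$-split for some $e \geq e_0$, then
\[
\pi_*L \leq K_X+B \quad \Longrightarrow \quad \rdown{L} \leq K_Y.
\]
\end{theoremA}

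\begin{proof}[Sketch of the proof]
Let $\eta$ be the rational section of $\omega_X$ which defines $K_X$ and $K_Y$. A quasi-$F^e$-splitting gives a homomorphism
\[
\varphi \colon F^e_*W_n\cO_X(p^e(K_X+B)) \to W_n\omega_X
\]
which generically sends $F^e_*1$ to $\eta$. Its source contains $\pi_*M$, where $M := F^e_*W_n\cO_Y(p^eL)$. By Serre vanishing, $M$ has no higher direct images, so Grothendieck duality extends $\varphi$ to a map $M \to W_n\omega_Y$. Hence $f\eta=\varphi(F^e_*[f^{p^e}])$ has no poles for any local section $f$ of $\cO_Y(L)$.
\end{proof}

Theorem \ref{intro-klt} follows by taking $L = \pi^*(K_X+\Delta)+\epsilon A$ with $A$ a $\pi$-ample divisor. The term $\epsilon \pi_*A$ is absorbed by the perturbation of the boundary which the definition of quasi-$F$-regularity allows. A different choice of $A$ gives, in a few more lines, the following recent theorem of Sato, Takagi and Yoshikawa.

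\begin{theoremA}[Theorem \ref{t-lc}; {\cite[Theorem A]{STY}}]\label{intro-lc}
Let $X$ and $\Delta$ be as in the first sentence of Theorem \ref{intro-klt}. If $(X,(1-p^{-e})\Delta)$ is quasi-$F^e$-split for infinitely many $e$, then $(X,\Delta)$ is log canonical.
\end{theoremA}

\subsection{Relation to earlier work}

The proof of Theorem \ref{intro-klt} in \cite{KTTWYY} goes through quasi-test ideals. These are constructed from test elements and the Frobenius trace on $W_n\omega_X$. They are then shown to commute with localisation and completion, to be Matlis dual to a Witt version of tight closure, to detect quasi-$F$-regularity, and to lie in multiplier ideals. A second route is indicated in \cite[Subsection 3.4 and Remark 5.14]{KTTWYY}. It passes through quasi-$+$-regularity and Bhatt's theorem on killing cohomology by finite covers \cite{Bha12}. One can also deduce Theorem \ref{intro-klt} from Theorem \ref{intro-lc}, but the general proof of the latter in \cite{STY} again uses quasi-test ideals. None of these tools appears below, and we invoke no theorem about $F$-singularities or quasi-$F$-singularities. We do not reprove the other results of \cite{KTTWYY}, many of which depend on quasi-test ideals.

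Several ideas in our argument are borrowed. Viewing a splitting as a map on the function field and examining it on a model is the method of \cite{HW02}. Combining Frobenius with Serre vanishing goes back at least to \cite{MR85}. Small relatively ample perturbations are used in this way in \cite{Har98} and \cite{MS97} for the opposite direction, from rational singularities to $F$-rational type. Lemma \ref{l-splitting} is a form of \cite[Proposition 3.19]{TWY}, and the identity \eqref{e-intersection} is also how \cite[Proposition 3.11 and Corollary 5.8]{KTTWYY} pass from $W_n\omega_Y$ to $\omega_Y$; we prove both. The closest argument known to us is that of \cite[Subsection 3.4]{KTTWYY}, which removes higher direct images by a finite cover and then dualises. Our point is that, after an ample perturbation, the power of Frobenius already present in the definition removes them.

There are two further proofs of log canonicity in special settings. Baudin \cite{Bau} treats quasi-$F^e$-pure varieties for a single $e$ determined by the index, assuming the existence of a log resolution. The appendix of \cite{STY} contains an argument of Witaszek. We know the latter only from its description in the introduction of \cite{STY}, and any overlap with our method should be credited to him.

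\section{Preliminaries}

This section recalls the definitions and rewrites them in terms of the function field.

\subsection{Notation}\label{ss-notation}

Let $Z$ be an integral normal $F$-finite Noetherian $\F_p$-scheme with function field $K$. Such a scheme is excellent \cite{Kun76}.

\begin{enumerate}
\item We write $W_nZ := (Z, W_n\cO_Z)$, where $W_n$ denotes Witt vectors of length $n$. The Teichm\"uller lift of $f \in K$ is $[f] := (f,0,\ldots,0)$. It satisfies
\[
[f]\cdot(a_0,a_1,\ldots,a_{n-1}) = (fa_0, f^pa_1,\ldots,f^{p^{n-1}}a_{n-1}).
\]

\item For a $W_n\cO_Z$-module $M$, the module $F^e_*M$ has the same underlying abelian sheaf, with action $a \cdot F^e_*m = F^e_*(F^e(a)m)$. In particular, $[f]\cdot F^e_*m = F^e_*([f^{p^e}]m)$.

\item For a $\Q$-divisor $D$ on $Z$, we set $\cO_Z(D) := \cO_Z(\rdown{D})$ and
\[
W_n\cO_Z(D) := \{(a_0,\ldots,a_{n-1}) \mid a_j \in \cO_Z(p^jD) \text{ for all } j\}.
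\]
This is a coherent $W_n\cO_Z$-submodule of the constant sheaf $W_nK$ \cite[Section 3]{Tan22}. The submodules defined by $a_0=\cdots=a_{j-1}=0$ form the \emph{$V$-filtration}, whose graded pieces are $F^j_*\cO_Z(p^jD)$ for $0 \leq j<n$.

\item The scheme $W_nZ$ is Noetherian, and a proper morphism $g \colon Z' \to Z$ induces a proper morphism $W_ng \colon W_nZ' \to W_nZ$ \cite[Appendix A]{LZ04}. Indeed, for an $F$-finite Noetherian ring $S$, the graded pieces $F^j_*S$ of $W_nS$ are finite $S$-modules. So $W_nS$ is Noetherian, and it is finite over any subring which surjects onto $S$. It follows that $W_ng$ is of finite type, and properness can then be checked on the reduced schemes. We write $g_*$ for $(W_ng)_*$.
\end{enumerate}

\subsection{Dualising sheaves and discrepancies}

We use the following standard facts from Grothendieck duality \cite[Tags 0AU3 and 0AWK]{Stacks}.

\begin{enumerate}
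\item[(D1)] For a proper morphism $g \colon Z' \to Z$ of Noetherian schemes, the functor $Rg_*$ on bounded below complexes with quasi-coherent cohomology has a right adjoint $g^!$. The adjunction is compatible with composition and with restriction to open subsets of $Z$, and $g^!$ preserves dualising complexes. If $g$ is a closed immersion, then $g^! = R\cHom_{\cO_Z}(\cO_{Z'},-)$.
\item[(D2)] On an irreducible Noetherian scheme, the lowest nonzero cohomology sheaf of a dualising complex is coherent, has full support, and satisfies $(S_2)$.
\end{enumerate}

\begin{notation}\label{n-X}
Let $X$ be an integral normal $F$-finite Noetherian $\F_p$-scheme with function field $K$. We are given a dualising complex $\omega_X^\bullet$ on $X$ and, for each $n$, a dualising complex $W_n\omega_X^\bullet$ on $W_nX$ with an identification $\omega_X^\bullet = \iota^!W_n\omega_X^\bullet$, where $\iota \colon X \hookrightarrow W_nX$. These data are presupposed by the definition of quasi-$F$-regularity, and they exist whenever $X$ is affine (see \cite[Subsection 2.4]{KTTWYY}). Any choice will do; no compatibility with Frobenius is needed.

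After a common shift, these complexes lie in degree $0$ at the generic point. By (D2), their lowest cohomology sheaves $\omega_X$ and $W_n\omega_X$ then lie in degree $0$. Let $W_n\omega_K$ be the generic stalk of $W_n\omega_X$. Fix a nonzero rational section $\eta$ of $\omega_X$ and let $K_X$ be its divisor, so that $\omega_X = \cO_X(K_X)\eta$.
\end{notation}

\begin{notation}\label{n-Y}
In addition to Notation \ref{n-X}, let $\pi \colon Y \to X$ be a proper birational morphism from an integral normal scheme. Set
\[
\omega_Y^\bullet := \pi^!\omega_X^\bullet \qquad \text{and} \qquad W_n\omega_Y^\bullet := (W_n\pi)^!W_n\omega_X^\bullet.
\]
Over the open set where $\pi$ is an isomorphism, the adjunction identifies these with the complexes on $X$. Hence their lowest cohomology sheaves $\omega_Y$ and $W_n\omega_Y$ lie in degree $0$, with generic stalks $K\eta$ and $W_n\omega_K$. We define $K_Y$ by $\omega_Y = \cO_Y(K_Y)\eta$.
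\end{notation}

Let $Z$ be $X$ or $Y$. By (D2), $W_n\omega_Z$ is a subsheaf of the constant sheaf $W_n\omega_K$, and membership in it can be tested at points of codimension one. By (D1), $\omega_Z = \cHom_{W_n\cO_Z}(\cO_Z,W_n\omega_Z)$ consists of the sections of $W_n\omega_Z$ killed by the kernel of $W_n\cO_Z \to \cO_Z$. Whether a section is killed can be seen at the generic point. Therefore
\begin{equation}\label{e-intersection}
W_n\omega_Z \cap K\eta = \cO_Z(K_Z)\eta \qquad \text{inside } W_n\omega_K.
\end{equation}

\begin{lemma}\label{l-duality}
In the setting of Notation \ref{n-Y}, let $M$ be a coherent $W_n\cO_Y$-module with $R^i\pi_*M=0$ for all $i>0$. Then every homomorphism $\pi_*M \to W_n\omega_X$ agrees at the generic point with a homomorphism $M \to W_n\omega_Y$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\Hom(\pi_*M, W_n\omega_X) &= \Hom(R\pi_*M, W_n\omega_X^\bullet)\\
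&\simeq \Hom(M, W_n\omega_Y^\bullet) = \Hom(M, W_n\omega_Y).
\end{align*}
The equalities hold because $R\pi_*M=\pi_*M$ and the dualising complexes have no cohomology in negative degrees. The isomorphism is the adjunction (D1), which is the identity over the open set where $\pi$ is an isomorphism.
\end{proof}

Let $\Delta \geq 0$ be a $\Q$-divisor on $X$ with $K_X+\Delta$ $\Q$-Cartier. The \emph{discrepancy} of a prime divisor $E$ on $Y$ is
\[
a(E,X,\Delta) := \ord_E\big(K_Y-\pi^*(K_X+\Delta)\big).
\]
The pair $(X,\Delta)$ is \emph{klt} (resp.\ \emph{log canonical}) if $a(E,X,\Delta)>-1$ (resp.\ $\geq -1$) for all $\pi$ and $E$. By Chow's lemma and normalisation, $Y$ is dominated by a normal model which is projective over $X$, and the two models agree over the generic point of $E$. It is therefore enough to consider projective $\pi$.

\subsection{Quasi-$F^e$-splittings}

The next definition is due to \cite{TWY}. We state it in the form used in \cite[Subsection 2.5]{KTTWYY}.

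\begin{definition}\label{d-qFr}
In the setting of Notation \ref{n-X}, let $B$ be a $\Q$-divisor on $X$ with $\rdown{B}=0$. For positive integers $n$ and $e$, form the pushout of $W_n\cO_X$-modules
\[
\begin{tikzcd}
W_n\cO_X(B) \arrow[r, "F^e"] \arrow[d] & F^e_*W_n\cO_X(p^eB) \arrow[d]\\
\cO_X \arrow[r, "\Phi"] & Q^e_{X,B,n},
\end{tikzcd}
\]
where the left arrow is $(a_0,\ldots,a_{n-1}) \mapsto a_0$. Set
\[
W_n\omega_X(-K_X) := \cHom_{W_n\cO_X}(W_n\cO_X(K_X),W_n\omega_X).
\]
\begin{enumerate}
\item The pair $(X,B)$ is \emph{$n$-quasi-$F^e$-split} if every $W_n\cO_X$-linear map $\cO_X \to W_n\omega_X(-K_X)$ factors through $\Phi$. It is \emph{quasi-$F^e$-split} if this holds for some $n$.
\item The pair $(X,B)$ is \emph{globally quasi-$F$-regular} if, for some $n$, each effective $\Q$-divisor $H$ admits an $\epsilon \in \Q_{>0}$ such that $(X,B+\epsilon H)$ is $n$-quasi-$F^e$-split for all $e>0$. For affine $X$, such a pair is called \emph{quasi-$F$-regular}.
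\end{enumerate}
\end{definition}

\begin{lemma}\label{l-splitting}
If $(X,B)$ is $n$-quasi-$F^e$-split, then there is a $W_nK$-linear map $\varphi \colon F^e_*W_nK \to W_n\omega_K$ such that
\[
\varphi(F^e_*1)=\eta \qquad \text{and} \qquad \varphi\big(F^e_*W_n\cO_X(p^e(K_X+B))\big) \subseteq W_n\omega_X.
\]
\end{lemma}

\begin{proof}
The map $\rho \colon W_n\cO_X(K_X) \to W_n\omega_X$ given by $b \mapsto b\eta = b_0\eta$ is killed by the kernel of $W_n\cO_X \to \cO_X$. So $1 \mapsto \rho$ defines a map $\cO_X \to W_n\omega_X(-K_X)$. Factoring it through $\Phi$ yields
\[
\alpha \colon F^e_*W_n\cO_X(p^eB) \to W_n\omega_X(-K_X) \qquad \text{with} \qquad \alpha(F^e_*1)=\rho.
\]
Evaluation at $1 \in W_nK$ identifies the generic stalk of the target with $W_n\omega_K$. Let $\varphi$ be the generic stalk of $\alpha$. Then $\varphi(F^e_*1)=\eta$.

We may check the inclusion at a point $x \in X$ of codimension one, near which $K_X=\Div(g)$ for some $g \in K^\times$. Take $a \in W_n\cO_X(p^e(K_X+B))_x$. Then $a' := [g^{p^e}]a$ lies in $W_n\cO_X(p^eB)_x$ and $[g^{-1}]$ lies in $W_n\cO_X(K_X)_x$. Thus
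\[
\varphi(F^e_*a) = [g^{-1}]\,\varphi(F^e_*a') = \alpha(F^e_*a')([g^{-1}]) \in (W_n\omega_X)_x. \qedhere
\]
\end{proof}

\section{Quasi-$F^e$-splittings on birational models}

We first prove Theorem \ref{intro-key}, and then obtain Theorems \ref{intro-klt} and \ref{intro-lc} from two choices of the divisor $L$.

\subsection{A bound for relatively ample divisors}

\begin{theorem}\label{t-key}
In the setting of Notation \ref{n-Y}, let $L$ be a $\pi$-ample $\Q$-Cartier $\Q$-divisor on $Y$. There is an integer $e_0$, depending only on $\pi$ and $L$, with the following property. Suppose that $B$ is a $\Q$-divisor on $X$ such that
\begin{enumerate}
\item $\pi_*L \leq K_X+B$, and
\item $(X,B)$ is $n$-quasi-$F^e$-split for some $n>0$ and some $e \geq e_0$.
\end{enumerate}
Then $\rdown{L} \leq K_Y$.
\end{theorem}

\begin{proof}
Choose $r>0$ such that $rL$ is Cartier. Serre vanishing for the $\pi$-ample line bundle $\cO_Y(rL)$, applied to the sheaves $\cO_Y(sL)$ with $0 \leq s<r$, gives an integer $e_0$ such that
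\[
R^i\pi_*\cO_Y(mL)=0 \qquad \text{for all } i>0 \text{ and } m \geq p^{e_0}.
\]
Given $B$, $n$ and $e$ as in the statement, set
\[
M := F^e_*W_n\cO_Y(p^eL).
\]
The graded pieces of the $V$-filtration on $M$ are $F^{e+j}_*\cO_Y(p^{e+j}L)$ for $0 \leq j<n$. Hence $R^i\pi_*M=0$ for all $i>0$.

Let $\varphi$ be the map provided by (2) and Lemma \ref{l-splitting}. By (1), we have
\[
\pi_*M \subseteq F^e_*W_n\cO_X(p^e\pi_*L) \subseteq F^e_*W_n\cO_X(p^e(K_X+B)),
\]
and so $\varphi(\pi_*M) \subseteq W_n\omega_X$. Lemma \ref{l-duality} now shows that $\varphi(M) \subseteq W_n\omega_Y$.

If $f$ is a local section of $\cO_Y(L)$, then $F^e_*[f^{p^e}]$ is a local section of $M$. Therefore
\[
f\eta = [f]\,\varphi(F^e_*1) = \varphi(F^e_*[f^{p^e}]) \in W_n\omega_Y \cap K\eta = \cO_Y(K_Y)\eta,
\]
where the last equality is \eqref{e-intersection}. Thus $\cO_Y(\rdown{L}) \subseteq \cO_Y(K_Y)$ as subsheaves of $K$, which means that $\rdown{L} \leq K_Y$.
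\end{proof}

\subsection{Klt singularities}

\begin{theorem}\label{t-klt}
In the setting of Notation \ref{n-X}, let $\Delta \geq 0$ be a $\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier. If $(X,\Delta)$ is globally quasi-$F$-regular, then it is klt.
\end{theorem}

\noindent The affine case is Theorem \ref{intro-klt}. Since being klt is a local property, the conclusion also holds when $(X,\Delta)$ is quasi-$F$-regular only on an affine open cover, or at each local ring.

\begin{proof}
Take a projective $\pi \colon Y \to X$ as in Notation \ref{n-Y} and a prime divisor $E$ on $Y$. Let $A$ be a $\pi$-ample Cartier divisor. After adding a principal divisor, we may assume that $\ord_E A=0$. Choose an effective Weil divisor $H \geq \pi_*A$ on $X$. By Definition \ref{d-qFr}, there is an $\epsilon \in \Q_{>0}$ such that $(X,\Delta+\epsilon H)$ is quasi-$F^e$-split for all $e$. The divisor
\[
L := \pi^*(K_X+\Delta)+\epsilon A
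\]
is $\pi$-ample and satisfies $\pi_*L \leq K_X+\Delta+\epsilon H$. Theorem \ref{t-key} gives $\rdown{L} \leq K_Y$, and hence
\[
\ord_E K_Y \geq \rdown{\ord_E L} > \ord_E L-1 = \ord_E \pi^*(K_X+\Delta)-1.
\]
That is, $a(E,X,\Delta)>-1$.
\end{proof}

\begin{remark}
The integer $e_0$ in Theorem \ref{t-key} does not depend on $n$. So the proof needs only that each $H$ admits an $\epsilon$ for which $(X,\Delta+\epsilon H)$ is quasi-$F^e$-split for infinitely many $e$, with $n$ allowed to vary with $H$ and $e$. In particular, it applies unchanged to the feeble and non-uniform variants of quasi-$F$-regularity considered in \cite{KTTWYY}.
\end{remark}

\subsection{Log canonical singularities}

\begin{theorem}\label{t-lc}
In the setting of Notation \ref{n-X}, assume that $X=\Spec R$. Let $\Delta \geq 0$ be a $\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier. If $(X,(1-p^{-e})\Delta)$ or $(X,\Delta)$ is quasi-$F^e$-split for infinitely many $e$, then $(X,\Delta)$ is log canonical.
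\end{theorem}

\begin{proof}
Take $\pi$ and $E$ as in the previous proof, and let $A$ be a $\pi$-ample Cartier divisor. As $X$ is affine, some nonzero $c \in R$ satisfies $\Div_X(c) \geq \pi_*A+\Delta$. Replacing $A$ by $A-\Div_Y(c)$, we may assume that $\pi_*A \leq -\Delta$. Fix $\epsilon \in \Q_{>0}$ and set $L := \pi^*(K_X+\Delta)+\epsilon A$. For all large $e$,
\[
\pi_*L \leq K_X+(1-\epsilon)\Delta \leq K_X+(1-p^{-e})\Delta \leq K_X+\Delta.
\]
Theorem \ref{t-key} gives $\rdown{L} \leq K_Y$, so that $a(E,X,\Delta)>-1+\epsilon \ord_E A$. Letting $\epsilon$ tend to $0$, we get $a(E,X,\Delta) \geq -1$.
\end{proof}

\begin{remark}
In \cite{STY}, the divisor $K_X+\Delta$ is only assumed to be numerically $\Q$-Cartier. This means that it is the push-forward of a $\Q$-Cartier $\Q$-divisor $D'$ on some normal proper birational model, with $D'$ numerically trivial over $X$; discrepancies are then computed with $D'$. The proofs of Theorems \ref{t-klt} and \ref{t-lc} cover this case too. Choose $Y$ dominating that model and replace $\pi^*(K_X+\Delta)$ by the pullback of $D'$. The divisor $L$ is still $\pi$-ample, because relative ampleness can be checked on closed fibres, where it is a numerical condition \cite{Kle66}.
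\end{remark}

\end{document}
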